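\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\td}{\widetilde}

\begin{document}

\title{Stratified and unstratified bordism of topological pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every stratification of the boundary of a compact topological pseudomanifold extends over the interior. There is no restriction on dimension, depth, or links. As a consequence, stratified and unstratified bordism agree for every class of topological pseudomanifolds whose definition does not depend on the stratification, including Witt spaces and IP spaces. Friedman proved this for piecewise linear spaces and left the topological case open. We also obtain the comparison for bordism functors of pairs, and we show that the stratifications of a closed pseudomanifold form a contractible space.
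\end{abstract}

\tableofcontents

\section{Introduction}

Siegel's bordism groups of Witt spaces \cite{Sie}, Pardon's bordism groups of IP spaces \cite{Pa}, and the groups computed by Goresky and Pardon \cite{GP} can each be defined in two ways. One may treat a stratification as part of the data of a cycle or a bordism, or one may ask only that stratifications exist. A class $\mc C$ of pseudomanifolds thus gives two groups and a forgetful map
$$\mf s:\Omega^{\mc C}_n\to\Omega^{|\mc C|}_n.$$
The difficulty is injectivity: from a bordism between underlying spaces, one must produce a bordism that induces prescribed stratifications on its ends. In the piecewise linear (PL) category, Friedman proved that $\mf s$ is an isomorphism for every \emph{intrinsic weak stratified bordism class}, or IWS class \cite[Theorem 1.1]{F}. For classes defined by conditions on links, he extended this to the bordism groups of arbitrary pairs of spaces \cite[Theorem 1.2]{F}. His work is used in \cite{BLM}.

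Intersection homology is defined on topological pseudomanifolds and is invariant under all homeomorphisms \cite{GM,Ki}, so it is natural to ask for the same results without PL structures. The introduction to \cite{F} poses this as an open question. We answer it affirmatively, in all dimensions and for all IWS classes.

Two topological stratifications of one space need not have a common refinement, so we compare them, as Friedman does, through a common coarsening. Locally conelike coarsenings are provided by work of Handel \cite{Ha} and of King and Sullivan \cite{Ki}. But the definition of a pseudomanifold is recursive: the links must again be pseudomanifolds. Here the PL argument breaks down, even if the underlying space is a sphere. Let $H$ be the Poincar\'e homology sphere and let $X=S^1*H$, with $S^1$ as singular stratum. By the double suspension theorem, $|X|\cong S^5$. In a bordism from $X$ to the trivially stratified sphere, we would like the stratum $S^1\times[0,1)$ to end at $S^1\times\{1\}$. The evident link there is the suspension of $H$, with one pole singular and the other regular. The second pole is not a manifold point, so this link is not a stratified pseudomanifold. The remedy is to replace one of its two cones by Freedman's contractible $4$-manifold with boundary $H$. Our main task is to carry out such replacements inside strata of arbitrary depth without changing the cone on the link.

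The shape of our bordisms comes from the half-intrinsic suspension of \cite[Section 4]{F}. The replacement is a variant of the teardrop construction of \cite{HTWW}, and we rely on Quinn's theory of homotopically stratified sets \cite{Q}. In related work, Rabel \cite{Ra} constructs a bordism homology theory from homotopically stratified spaces, which need not be locally conelike. We know of no earlier topological version of Friedman's theorems.

\paragraph{Outline of results.}
Section \ref{S: background} fixes definitions, and Section \ref{S: top} states the results that we take from geometric topology and draws some consequences. Section \ref{S: coarse} is the technical center of the paper. It shows that a coarsening of a pseudomanifold which becomes locally conelike after multiplication by a Euclidean space has recursive links, except at isolated points. In Section \ref{S: bordisms} we deduce the following.

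\begin{theorem}[Theorem \ref{T: extend}]
Let $|W|$ be a compact topological $\bd$-pseudomanifold. Every stratification $X$ of $|\bd W|$ extends to a stratification $W$ of $|W|$ with $\bd W=X$. If $|W|$ and $X$ are classical, then $W$ can be chosen classical.
\end{theorem}

Here ``classical'' means that there are no strata of codimension one. In particular, any two stratifications of a closed pseudomanifold $|X|$ are bordant through $|X|\times I$. Section \ref{S: groups} contains the application to bordism.

\begin{theorem}[Theorem \ref{T: groups}]
For every IWS class $\mc C$ of topological pseudomanifolds, $\mf s:\Omega^{\mc C}_n\to\Omega^{|\mc C|}_n$ is an isomorphism for all $n$. For every intrinsic bordism functor class $\mc C$, the map $\mf s:\Omega^{\mc C}_n(T,T_0)\to\Omega^{|\mc C|}_n(T,T_0)$ is an isomorphism for all $n$ and all pairs $(T,T_0)$.
\end{theorem}

Both statements apply to topological Witt spaces and IP spaces. The second does not require the class to be defined by conditions on links, a generality proposed in \cite[Section 8]{F}. It is a comparison of functors, and we make no assertion that either functor satisfies excision. In Section \ref{S: ads} we pass to higher bordisms.

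\begin{theorem}[Theorem \ref{T: ads} and Corollary \ref{C: contractible}]
Every stratification of the proper faces of a $\Delta^k$-ad of compact topological pseudomanifolds extends to the whole ad. The $\Delta$-set of stratifications of a closed topological pseudomanifold is contractible.
\end{theorem}

Section \ref{S: Q} lists two remaining questions.

\section{Background definitions and working assumptions}\label{S: background}

Apart from the targets $(T,T_0)$ of bordism functors and some path spaces, all spaces are locally compact, separable, and metrizable. A general reference is \cite{Fb}.

\paragraph{Filtered spaces and cones.}
A \emph{filtered space} of formal dimension $n$ is a space with closed subsets $\emptyset=Y^{-1}\subset Y^0\subset\dots\subset Y^n=Y$. We put $Y^j=\emptyset$ for $j<0$ and $Y^j=Y$ for $j>n$. The components of $Y_j=Y^j-Y^{j-1}$ are the \emph{$j$-strata}, and $|Y|$ is the underlying space. Homeomorphisms between filtered spaces preserve the filtrations. Open subsets inherit filtrations, and $(Y\times\R^k)^{j+k}=Y^j\times\R^k$.

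For compact $K$, let $cK=K\times[0,\infty)/K\times\{0\}$, with vertex $v$; thus $c\emptyset=\{v\}$. If $d\geq0$ and $K^{d-2}=\emptyset$, let $c_dK$ be this cone filtered by
$$(c_dK)^j=c(K^{j-1})\quad(j\geq d),\qquad (c_dK)^j=\emptyset\quad(j<d).$$
So the vertex of $c_dK$ lies in a $d$-stratum. We write $cK$ for $c_0K$. Compact filtered spaces $K$ and $K'$ are \emph{cone equivalent} if there is a homeomorphism $K\times\R\cong K'\times\R$ preserving the two directions to infinity. In that case $c_dK\cong c_dK'$.

We call $Y$ \emph{conical} at $y\in Y_j$ if $y$ has an open \emph{distinguished neighborhood} $\R^j\times cL$, in which $y=(0,v)$ and the \emph{link} $L$ is a compact filtered space of formal dimension $n-j-1$. A \emph{CS set} is a filtered space that is conical everywhere. By induction on $n$, we call $Y$ \emph{recursively conical} at $y$ if $L$ can be chosen to be a recursive CS set, and we call $Y$ a \emph{recursive CS set} if this holds at all points. The recursively conical points form an open set. Recursive CS sets have locally finitely many strata, and they are closed under taking skeleta, open subsets, products with $\R$, and cones on compact members.

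\paragraph{Coarsenings.}
We call $Y$ a \emph{coarsening} of $X$ if they have the same underlying space and formal dimension and each $Y^j$ is a union of strata of $X$ contained in $X^j$. Suppose $y\in X_i\cap Y_m$ has a distinguished neighborhood $\R^i\times cK$ in $X$. The set $\R^i\times\{v\}$, and each set $\R^i\times(0,\infty)\times S$ with $S$ a stratum of $K$, lies in a single stratum of $Y$. As the skeleta of $Y$ are closed, the filtration of $Y$ on this neighborhood is
\begin{equation}\label{E: coarse}
\R^i\times c_{m-i}K'\qquad\text{for a coarsening $K'$ of $K$.}
\end{equation}
In particular, $Y$ is conical at $y$ if $m=i$.

\begin{definition}
A filtered space is \emph{admissible} if each point has an open neighborhood $U$ such that $U$ is a coarsening of a recursive CS set and $U\times\R^k$ is a CS set for some $k$.
\end{definition}

\paragraph{Pseudomanifolds and $\bd$-pseudomanifolds.}
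An $n$-dimensional \emph{stratified pseudomanifold} is a recursive CS set $X$ of formal dimension $n$ with $X_n$ dense. Density passes to links, so this is the usual inductive definition. It is \emph{classical} if $X_{n-1}=\emptyset$. A \emph{$\bd$-stratified pseudomanifold} is a filtered space $W$ with a closed subset $\bd W$ such that $W-\bd W$ and $\bd W$ are stratified pseudomanifolds of dimensions $n$ and $n-1$, and $\bd W$ has a filtered open collar $\bd W\times[0,1)$. Here $(\bd W)^j=\bd W\cap W^{j+1}$.

An $n$-dimensional \emph{pseudomanifold} is a space covered by open sets that can be filtered as $n$-dimensional stratified pseudomanifolds. It is \emph{classical} if these filtrations can be chosen classical, and \emph{closed} if it is compact. A \emph{$\bd$-pseudomanifold} is a space $|W|$ with a specified closed collared subset $|\bd W|$, such that $|W|-|\bd W|$ and $|\bd W|$ are pseudomanifolds of dimensions $n$ and $n-1$; it is classical if both are. A \emph{stratification} of it is a filtration making it a $\bd$-stratified pseudomanifold with the specified boundary.

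In \cite{F}, an unstratified pseudomanifold is required to admit a global stratification. Our definition is formally weaker. The two agree for compact spaces by Theorem \ref{T: extend}, so our results hold with either convention.

\paragraph{The stable filtration.}
We use a version of the King--Sullivan construction \cite{Ki} that commutes with products by $\R$. Let $|X|$ be an $n$-dimensional pseudomanifold. Points $x,y$ are \emph{stably equivalent} if, for some $k$, the germs of $|X|\times\R^k$ at $(x,0)$ and $(y,0)$ are homeomorphic. Let $\delta(x)\leq n$ be the largest $j$ such that, for some $k$ and some compact space $L$, the germ of $|X|\times\R^k$ at $(x,0)$ is homeomorphic to that of $\R^{j+k}\times cL$ at $(0,v)$. The \emph{stable filtration} $Z$ is defined by $Z^j=\{x:\delta(x)\leq j\}$. By its definition it restricts to the stable filtration on open subsets, and $Z\times\R$ is the stable filtration of $|X|\times\R$.

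\begin{lemma}\label{L: stable}
The sets $Z^j$ are closed and $Z$ is admissible. If $U$ is a stratification of an open subset of $|X|$, then $Z$ restricts to a coarsening of $U$, and each $x\in U$ is stably equivalent to a point of $U_{\delta(x)}$. In particular, $Z_{n-1}=\emptyset$ if $|X|$ is classical.
\end{lemma}

\begin{proof}
Points in one stratum of $U$ have homeomorphic germs, so $\delta$ is constant on strata. Also $\delta\geq i$ on $U_i$. Let $x\in U$ and $j=\delta(x)$. For some $k$, the space $U\times\R^k$ contains a copy of $\R^{j+k}$ all of whose points have the same germ as $(x,0)$. For dimension reasons this copy is not contained in $U^{j-1}\times\R^k$. So $x$ is stably equivalent to some $y\notin U^{j-1}$, and $\delta(y)=j$ forces $y\in U_j$.

We have $\delta\geq j$ near $y$. The homeomorphism between the germs at $(x,0)$ and $(y,0)$ preserves $\delta$, so $\delta\geq j$ near $x$. Hence the skeleta of $Z$ are closed, and $Z$ coarsens $U$. By \eqref{E: coarse}, $Z$ is conical at $y$, so $Z\times\R^k$ is conical at $(x,0)$. The same $k$ works throughout the stratum of $U$ containing $x$. As strata are locally finite, $Z$ is admissible.
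\end{proof}

\paragraph{Orientations.}
An orientation of a classical $\bd$-pseudomanifold is an orientation of the set of interior points having Euclidean neighborhoods. A closed subset of codimension at least two does not separate a connected manifold. So, for any classical stratification, this is the same as an orientation of the top strata. Orientations, and the orientations they induce on boundaries, are therefore independent of the stratification.

\section{Some geometric topology}\label{S: top}

A \emph{homology sphere} is a closed topological manifold with the integral homology of a sphere of the same dimension. We use the following published results.

\begin{enumerate}
\item[(T1)] If $H$ is a homology sphere, then $cH\times\R$ is a manifold. This is the double suspension theorem of Edwards and Cannon \cite{Ca}.

\item[(T2)] Every homology sphere bounds a compact contractible topological manifold. This is due to Kervaire and Freedman \cite{Ke,Fre}; see also \cite{FQ} and \cite[Section 10.3]{Da}.

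\item[(T3)] Let $f:M\to N$ be a proper cell-like map between metric manifolds without boundary of the same dimension, at least $5$. For every continuous $\epsilon:N\to(0,\infty)$ there is a homeomorphism $f':M\to N$ with $d(f'(z),f(z))<\epsilon(f(z))$ for all $z$ \cite{Sb}.

\item[(T4)] Let $Y$ be a homotopically stratified set whose strata are manifolds without boundary, and let $j\geq4$. Every compactly supported stratum-preserving isotopy of $Y^j$ starting at the identity extends to a stratum-preserving isotopy of $Y$. This is a case of Quinn's isotopy extension theorem \cite[Theorem 1.1]{Q}.

\item[(T5)] A separable metric space of dimension at most $3$ that is locally homeomorphic to open subsets of locally finite simplicial complexes can be triangulated \cite{Mu}.

\item[(T6)] Let $R$ be a compact PL manifold of dimension at most $3$ with $\bd R=A\cup(\bd A\times I)\cup A'$, where $A$ and $A'$ are disjoint and meet $\bd A\times I$ in its two ends. If $A\to R$ and $A'\to R$ are homotopy equivalences, then the given product structure extends to a PL homeomorphism $(R;A,A')\cong(A\times I;A\times\{0\},A\times\{1\})$. In dimension $3$ this combines \cite[Chapter 10]{He}, Livesay's theorem for the projective plane \cite{Li}, and Perelman's proof of the Poincar\'e conjecture \cite{MT}.
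\end{enumerate}

In (T4), \emph{homotopically stratified} means that two conditions hold for all $i<j$. First, a neighborhood of $Y_i$ in $Y_i\cup Y_j$ deforms into $Y_i$, rel $Y_i$, with points of $Y_j$ staying in $Y_j$ until the final moment. Second, on the space of paths that start in $Y_i$ and lie in $Y_j$ at all later times, evaluation at the starting point is a fibration. Hughes \cite[Section 2]{Hu} also asks that local homotopy links be compactly dominated. CS sets satisfy all three conditions \cite{Q,Hu}. Each condition passes from $Y\times\R^k$ to $Y$ by composing with the inclusion and the projection.

\begin{lemma}\label{L: homogeneous}
Suppose that the strata of $Y$ are manifolds, that $Y\times\R^k$ is a CS set, and that $Y^4$ is a CS set. Then any two points in one stratum of $Y$ are related by a filtered homeomorphism of $Y$.
\end{lemma}

\begin{proof}
Let $S$ be an $m$-stratum and $j=\max(m,4)$. Then $Y^j$ is conical along $S$; for $m\geq4$ this holds because $S$ is open in $Y^m$. In a distinguished neighborhood $\R^m\times cL$, a compactly supported isotopy of $\R^m$ can be damped out in the cone direction. Since $S$ is connected, any two of its points are thus related by a compactly supported stratum-preserving isotopy of $Y^j$. By the preceding discussion $Y$ is homotopically stratified, so (T4) extends the isotopy.
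\end{proof}

The next lemma is the swindle behind the uniqueness of open cone neighborhoods \cite{Kw}.

\begin{lemma}\label{L: swindle}
Let $A$ and $B$ be compact filtered spaces. Suppose $\Theta$ is a homeomorphism from an open subset of $A\times\R$ containing $A\times[-20,20]$ onto an open subset of $B\times\R$ containing $B\times[-20,20]$, and that $\Theta$ changes the real coordinate by less than $3$. Then $A$ and $B$ are cone equivalent.
\end{lemma}

\begin{proof}
The levels $\Theta(A\times\{-12\})$, $B\times\{-4\}$, $\Theta(A\times\{4\})$, and $B\times\{12\}$ are disjoint and bicollared, and they occur in this order. Let $P,Q,P'$ be the three cobordisms between consecutive levels. Relative to their ends, $PQ\cong A\times I$ and $QP'\cong B\times I$. Hence $P\cong PQP'\cong P'$, and so $QP\cong B\times I$. Grouping the infinite composite $\cdots PQPQ\cdots$ in the two possible ways gives $A\times\R\cong B\times\R$.
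\end{proof}

\subsection{Low dimensions}

Lemma \ref{L: homogeneous} requires separate control of the $4$-skeleton. We obtain it from links of dimension at most $3$. These arise from skeleta, so their top strata need not be dense.

\begin{lemma}\label{L: triangulate}
A compact recursive CS set $K$ of formal dimension at most $3$ has a triangulation in which its skeleta are subcomplexes.
\end{lemma}

\begin{proof}
By induction the links have such triangulations, so $K$ is locally a filtered polyhedron. For $j=0,1,2$, attach $N_j$ copies of $K^j\times[0,1]$ to $K$ along $K^j\times\{0\}$. The resulting space $\hat K$ is locally triangulable and has dimension at most $3$. Triangulate it by (T5).

Let $b(x)$ be the total rank of $H_*(\hat K,\hat K-x)$, and let $\beta$ bound the total ranks of the local homology of all skeleta of $K$. We have $b(x)\leq\beta$ for $x\notin K$. For $x\in K$, a long exact sequence relates $H_*(\hat K,\hat K-x)$ to $H_*(K,K-x)$ and to the sum of $N_j$ copies of $H_{*-1}(K^j,K^j-x)$ over the $j\leq2$ with $x\in K^j$. Consequently, for $j\leq 2$,
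$$b(x)\geq N_j-\beta\quad\text{on }K_j,\qquad b(x)\leq\beta\Big(1+\sum_{j<i\leq2}N_i\Big)\quad\text{off }K^j.$$
If $N_0\gg N_1\gg N_2\gg\beta$, then $K^j=\{x:b(x)\geq N_j-\beta\}$. Since $b$ is constant on open simplices, $K^0,K^1,K^2$ are subcomplexes. So is $K$, as it is the union of $K^2$ with some components of $\hat K-K^2$.
\end{proof}

\begin{lemma}\label{L: low}
Let $K$ be a compact filtered polyhedron of formal dimension at most $3$. Suppose that $1\leq d\leq3$, that $K^{d-2}=\emptyset$, and that $c_dK\times\R^k$ is a CS set. Then there is a PL homeomorphism $K\cong S^{d-1}*\ell$, for some filtered polyhedron $\ell$, that induces $c_dK\cong\R^d\times c\ell$.
\end{lemma}

\begin{proof}
We induct on the formal dimension. Note that $K\times\R^{k+1}$ is a CS set. A point in an $e$-stratum of $K$ has an open star of the form $c_e\Lambda$, and for $e\geq1$ the inductive hypothesis applies to $\Lambda$. So $K$ has PL distinguished neighborhoods everywhere. In particular $H=K^{d-1}$ is a closed PL manifold. Since $cH\times\R^k$ is a manifold, $H$ is a homology sphere, and thus $H=S^{d-1}$.

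Choose distinct points $q,q'\in H$ with small disjoint closed stars $q*A$ and $q'*A'$. Let $M$ be the closure of the complement of these stars. We will show that $M\cong A\times I$ as a filtered polyhedron. Then $K$ is the suspension of $A$. This finishes the proof for $d=1$. For $d>1$, we conclude by applying the inductive hypothesis to the open star $c_{d-1}A$.

\emph{Each inclusion $A\cap K_j\to M\cap K_j$ is a homotopy equivalence.} This is clear for $j<d$. For $j\geq d$, put $E=c_dK\times\R^k$ and $E'=E_{j+k+1}$, and let $O$ be a distinguished neighborhood of $(v,0)$ in $E$. Choose neighborhoods $V'\subset V\subset O$ as follows. The set $V$ is a truncated cone times a ball, centered at $(v,0)$. The set $V'$ is the open star of $q$ times an interval times a ball, centered at a point of the ray through $q$.

Both centers lie in the bottom stratum of $O$. So there is a subneighborhood $O_1\subset V$ of the center of $V$, a ball times a truncated cone in the coordinates of $O$, and there is a rescaled copy $V_1\subset O_1$ of $V$. After intersection with $E'$, the inclusions $V_1\to V$ and $O_1\to O$ are homotopy equivalences. Therefore so is $V\cap E'\to O\cap E'$. The same argument applies to $V'$. It follows that $V'\cap E'\to V\cap E'$ is a homotopy equivalence. Up to homotopy, this is the inclusion of $A\cap K_j$ in $K_j\simeq M\cap K_j$. The same holds for $A'$.

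\emph{The product structure.} The space $M$ misses $K^0$. By what we have just shown, $M\cap K^1$ consists of disjoint arcs from $A$ to $A'$. Triangulate $M$ with the relevant subpolyhedra full, and let $N$ be the union of the dual cones of the vertices of these arcs. At an interior vertex, the dual cone is the cone on the suspension of a filtered graph $\Gamma$. It meets the two adjacent dual cones in regular neighborhoods of the suspension points. By uniqueness of regular neighborhoods, it is a product $\bar c\Gamma\times I$ with these two intersections as its ends; here $\bar c$ is the closed cone. End vertices are treated in the same way, using collars of $A$ and $A'$. Stacking these products gives a product structure on $N$.

Let $M'$ be the closure of $M-N$. The compact surface $P=M'\cap K^2$ is a deformation retract of $M\cap K_2$, compatibly with the two ends. So (T6) extends the product structure over $P$. Along $P$, the space $M'$ is locally the product of $P$ with the cone on a finite set. Cutting $M'$ open along $P$ therefore gives a compact $3$-manifold $R\simeq M\cap K_3$. Apart from its two ends, $\bd R$ consists of a finite covering of $P$ and the frontier of $N$, cut open along $P$. The product structure on $P$ lifts to the covering, and the lift matches the product structure on the frontier of $N$. Extend it over $R$ by (T6) and reglue.
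\end{proof}

\section{Coarsenings}\label{S: coarse}

We first show how to remove a non-manifold point from a stratum without changing the cone on the ambient space. The stratum itself is resolved by (T2). The issue is how to attach the higher strata to the resolution. We do so by using distance from the stratum, slowly reparametrized, as the extra coordinate needed for (T3).

\begin{proposition}\label{P: resolve}
Let $Y$ be a compact filtered space, and let $p\in Y$ be the vertex of an open neighborhood $c_mK$. Suppose that $m\geq4$, that $H=K^{m-1}$ is a homology $(m-1)$-sphere, and that $Y\times\R$ is conical at $(p,0)$. Then there are a compact filtered space $\td Y$ and a map $\pi:\td Y\to Y$, with $\td Y^j=\pi^{-1}(Y^j)$, such that
\begin{enumerate}
\item $\pi$ is a homeomorphism over $Y-\{p\}$;
\item $\pi^{-1}(cH)$ is a connected $m$-manifold;
\item $\td Y$ and $Y$ are cone equivalent.
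\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=cH$, and write $|x|$ for the cone coordinate of $x\in T$. By (T2), $H$ bounds a compact contractible manifold $C$. Let $\td T=C\cup_H(H\times[0,\infty))$, and let $f:\td T\to T$ collapse $C$ to $p$. We identify $\td T-C$ with $T-\{p\}$ and fix metrics on $T$ and $\td T$.

\emph{Step 1: two homeomorphisms.}
Let $O=\{(x,s)\in T\times\R:|x|(1+|s|)<1\}$. Over $O$, the map $f\times1$ is a proper cell-like map between manifolds of dimension $m+1\geq5$. Apply (T3) with a control function tending to zero at the frontier of $O$, and take the inverse. For any $\epsilon>0$ we get a homeomorphism
$$h=(h_1,h_2):T\times\R\to\td T\times\R$$
that is the identity outside $O$ and satisfies $|h_2(x,s)-s|<\epsilon$. Since $h(O)=(f\times1)^{-1}(O)$,
\begin{equation}\label{E: control}
x_\nu\to x\ \text{ and }\ s_\nu\to\infty\quad\Longrightarrow\quad fh_1(x_\nu,s_\nu)\to x.
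\end{equation}

Let $\theta$ be a bi-Lipschitz homeomorphism of the $(u,t)$-plane that is the identity on the sector $t\leq-2|u|$ and is the rotation $(u,t)\mapsto(t,-u)$ on the sector $t\geq2|u|$. One is obtained by coning a suitable homeomorphism of the circle. Let $\theta$ act on the second factors of $T\times\R^2$ and $\td T\times\R^2$. Put $\hat h(x,u,t)=(h(x,u),t)$ and
$$g=\hat h^{-1}\theta^{-1}\hat h\,\theta:T\times\R^2\to T\times\R^2.$$
For sufficiently small $\epsilon$, direct substitution gives:
\begin{enumerate}
\item[(a)] $g$ moves $(u,t)$ by less than $1$;
\item[(b)] $g$ is the identity where $|x|\geq1$ and where $t\leq-2|u|-1$;
\item[(c)] $g(x,u,t)=\big(h^{-1}(h_1(x,t),u),\,h_2(x,t)\big)$ where $t\geq2|u|+1$.
\end{enumerate}

\emph{Step 2: a slow radial coordinate.}
Put $D=\{x\in T:|x|\leq2\}$ and $J=[-40,40]$. Dilate a distinguished neighborhood of $(p,0)$ in $c_mK\times\R$. This gives a filtered open embedding
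$$\Psi:B\times c\ell\to c_mK\times\R,\qquad\Psi(b,v)=b,$$
where $B$ is an open subset of $T\times\R$ containing $D\times J$. A point $(y,u)$ in the image has coordinates $(x,w)\in B$ and a cone radius $\rho\geq0$. If $\rho>0$, it also has a coordinate in $\ell$. We have $\rho=0$ exactly when $y\in T$, and then $(x,w)=(y,u)$. Choose a compact neighborhood $V$ of $p$ in $Y$ such that $V\times J$ lies in the image of $\Psi$ and $x(y,u)\in D$ on $V\times J$.

Since $h_1$ is uniformly continuous on compact sets, we can choose numbers $-100=t_0<t_1<\cdots\to\infty$ and $\epsilon_i>0$ such that
$$\sup\big\{\operatorname{diam}h_1(A\times[t_{i-1},t_{i+2}]):A\subset D,\ \operatorname{diam}A\leq\epsilon_i\big\}\to0\quad\text{as }i\to\infty.$$
Next choose $\rho_0>\rho_1>\cdots\to0$. Take $\rho_0$ so small that $|u-w|<1$ on $\Psi(D\times J\times\{\rho\leq\rho_0\})$. For $i\geq1$, take $\rho_i$ so small that, for $y\in V$ and $u,u'\in J$,
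$$\rho(y,u)\leq\rho_i\quad\Longrightarrow\quad\rho(y,u')<\rho_{i-1}\ \text{ and }\ d\big(x(y,u),x(y,u')\big)\leq\epsilon_i.$$
This is possible by compactness, since $\rho(y,u)=0$ implies $\rho(y,u')=0$ and $x(y,u)=x(y,u')$.

Let $\lambda:(0,\infty)\to\R$ be a decreasing homeomorphism with $\lambda(\rho_i)=t_i$, and use $t=\lambda(\rho)$ in place of $\rho$. If $\rho(y,0)\in[\rho_{i+1},\rho_i]$, then $\rho(y,u)\in(\rho_{i+2},\rho_{i-1})$ for all $u\in J$. So, if we define
$$\phi(y,u)=h_1\big(x(y,u),t(y,u)\big)\in\td T\qquad(y\in V-T,\ u\in J),$$
then
\begin{equation}\label{E: slow}
d\big(\phi(y,u),\phi(y,0)\big)\to0\quad\text{as $y\to p$, uniformly for $u\in J$.}
\end{equation}

\emph{Step 3: the space $\td Y$.}
Let
$$\td V=\{(y,\phi(y,0)):y\in V-T\}\ \cup\ \{(f(z),z):z\in f^{-1}(V\cap T)\}.$$
By \eqref{E: control}, this is a closed subset of the compact space $V\times f^{-1}(D)$. The projection $\td V\to V$ has fiber $C$ over $p$. Over $V-\{p\}$ it is bijective and closed, hence a homeomorphism. Replace $V$ by $\td V$ to obtain $\pi:\td Y\to Y$, and pull back the filtration. Since $\pi^{-1}(T)=\td T$, the first two conclusions hold. We identify $\td Y-C$ with $Y-\{p\}$.

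\emph{Step 4: the cone equivalence.}
Let $Q$ be the compact set $\Psi(\{|x|\leq1\}\times J\times\{\rho\leq\rho_0\})$, and put $Q^\circ=Q-(T\times\R)$. Let $G$ act by $g$ on the coordinates $(x,w,t)$ and by the identity on $\ell$. By (a), (b), and the choice of $\rho_0$, both $G$ and $G^{-1}$ send the points of $Q^\circ$ with $|u|<35$ into $Q^\circ$, changing $u$ by less than $3$. Among these points, those on the frontier of $Q$ have $|x|=1$ or $t=t_0$, and they are fixed by $G$.

Define $\Theta:\td Y\times(-35,35)\to Y\times\R$ to be $h^{-1}$ on $\td T\times(-35,35)$, to be $G$ at points of $Q^\circ$, and to be the identity elsewhere. This map is injective, preserves the filtration, and changes $u$ by less than $3$. Its image contains $Y\times(-32,32)$.

Continuity is clear except at points $(z,u)$ with $z\in\td T$ and $|f(z)|\leq1$. Suppose that $(y_\nu,u_\nu)\to(z,u)$ with $y_\nu\notin\td T$. The coordinates of these points satisfy $(x_\nu,w_\nu,t_\nu)\to(f(z),u,\infty)$. For large $\nu$, the map $\Theta$ is given on them by $G$, since both maps are the identity when $|x_\nu|>1$. We claim that $h_1(x_\nu,t_\nu)\to z$. If $z\notin C$, this follows from \eqref{E: control}. If $z\in C$, then $\phi(y_\nu,0)\to z$ by the definition of $\td V$, and the claim follows from \eqref{E: slow}. Now (c) gives
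$$g(x_\nu,w_\nu,t_\nu)\to\big(h^{-1}(z,u),\infty\big).$$
In the coordinates given by $\Psi$, this says that $\Theta(y_\nu,u_\nu)\to\Theta(z,u)$.

Thus $\Theta$ is continuous, and it embeds the compact set $\td Y\times[-33,33]$. It therefore restricts to a homeomorphism from the open set $\Theta^{-1}(Y\times(-30,30))$ onto $Y\times(-30,30)$. Lemma \ref{L: swindle} completes the proof.
\end{proof}

\begin{theorem}\label{T: coarse}
Let $Y$ be an admissible filtered space, and let $F$ be the set of points at which $Y$ is not recursively conical.
\begin{enumerate}
\item The set $F$ is closed and discrete. Each $p\in F$ is the vertex of an open neighborhood $c_mK$, with $m\geq4$ and $K$ a compact recursive CS set. Consequently, adding $F$ to all skeleta $Y^j$, $j\geq0$, makes $Y$ a recursive CS set.
\item If $Y$ is compact, it is cone equivalent to a compact recursive CS set.
\end{enumerate}
\end{theorem}

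\begin{proof}
We prove both statements by induction on the formal dimension, starting from the empty space.

Let $y\in Y_m$. By admissibility and \eqref{E: coarse}, $y$ has a neighborhood $U=\R^i\times c_dK'$, with $i+d=m$, such that $K'$ coarsens a compact recursive CS set and $U\times\R^k$ is a CS set. As $K'\times\R^{i+1}$ is open in $U$, the compact space $K'$ is admissible. It has smaller formal dimension than $Y$. So the second statement, applied to $K'$, gives
$$U\cong\R^i\times c_dK$$
with $K$ a compact recursive CS set. All points of $U$ outside $\R^i\times\{v\}$ are recursively conical. If $d=0$, so is $y$.

Suppose $d\geq1$. Then $H=K^{d-1}$ is a closed manifold, because $K^{d-2}=\emptyset$. The bottom stratum of $U$ is $\R^i\times cH$, and its product with $\R^k$ is an $(m+k)$-manifold. Computing local homology shows that $H$ is a homology $(d-1)$-sphere; in particular it is not empty.

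Assume that $i\geq1$ or $d\leq3$. Then $\R^i\times cH$ is a manifold, by (T1) in the first case and because $H$ is a sphere in the second. So all strata of $U$ are manifolds. If $m\geq4$, then $U^4$ is empty or a manifold. If $m\leq3$, then $U^4=\R^i\times c_d(K^{3-i})$. Its product with $\R^k$ is a skeleton of a CS set, and so is a CS set. Lemmas \ref{L: triangulate} and \ref{L: low}, applied to $K^{3-i}$, then show that $U^4$ is a CS set. In either case Lemma \ref{L: homogeneous} moves $y$ to a point of $\R^i\times(cH-\{v\})$. Hence $y\notin F$.

So $y\in F$ forces $i=0$ and $d=m\geq4$, and then $y$ is the only point of $F$ in $U$. The set $F$ is closed because its complement is open. Adding $F$ to the skeleta changes $c_mK$ into $cK$. This proves the first statement.

If $Y$ is compact, then $F$ is finite and $Y\times\R^k$ is a CS set for a single $k$. Choose the neighborhoods $c_mK$ of the points $p\in F$ to be disjoint. By (T1), the strata of $c_mK\times\R$ are manifolds, all of dimension at least $5$. Lemma \ref{L: homogeneous} shows that this space is conical at $(p,0)$, since it is conical along $(cH-\{p\})\times\R$. So Proposition \ref{P: resolve} applies.

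Applying it at each point of $F$ in turn gives a compact $\td Y$, cone equivalent to $Y$, and a map $\pi:\td Y\to Y$ that is a homeomorphism over $Y-F$. The product $\td Y\times\R^{k+1}$ is a CS set. For $p\in F$, the strata of the open set $\pi^{-1}(c_mK)$ are manifolds of dimension at least $4$. By Lemma \ref{L: homogeneous} once more, each point of $\pi^{-1}(p)$ can be moved to a point of $\pi^{-1}(cH-\{p\})$, and such points are recursively conical. Therefore $\td Y$ is a recursive CS set.
\end{proof}

\section{Bordisms}\label{S: bordisms}

We need one elementary observation. If $X$ is a recursive CS set, so is $X\times\R$ with the filtration whose $j$-skeleton is $(X^{j-1}\times\R)\cup(X^j\times\{0\})$. Indeed, if $x$ has link $L$, then $(x,0)$ has as a link the suspension of $L$, with the poles and the equator as unions of strata. Near the poles this suspension is $cL$. Elsewhere it is $L\times\R$ with the same kind of filtration, so induction on dimension applies.

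\begin{theorem}\label{T: extend}
Let $|W|$ be a compact $\bd$-pseudomanifold, and let $X$ be a stratification of $|\bd W|$. Then $|W|$ has a stratification $W$ with $\bd W=X$. If $|W|$ and $X$ are classical, then $W$ can be chosen classical.
\end{theorem}

\begin{proof}
Let $n=\dim|W|$, and fix an open collar $|X|\times[0,2)$. Let $Z$ and $Z_\bd$ be the stable filtrations of $|W|-|\bd W|$ and $|X|$. On $|X|\times(0,2)$ we have $Z=Z_\bd\times(0,2)$, and $Z_\bd$ coarsens $X$ by Lemma \ref{L: stable}. Filter $|W|$ by $Y^n=|W|$ and
$$Y^j=Z^j\ \cup\ \big(X^{j-1}\times[0,1]\big)\ \cup\ \big(X^{\min(j,n-2)}\times\{1\}\big)\qquad(0\leq j<n).$$
These sets are closed. The filtration is $X\times[0,1)$ on $|X|\times[0,1)$, and it is $Z$ outside $|X|\times[0,1]$.

We claim that the interior of $Y$ is admissible. In view of Lemma \ref{L: stable}, it suffices to check this on $|X|\times(0,2)$. There $Y$ coarsens the recursive CS set of the observation above, with the cut placed at $1$. If $x\in X_i$ with $i\leq n-2$, then $(x,1)$ lies in an $i$-stratum of both filtrations, so $Y$ is conical at $(x,1)$ by \eqref{E: coarse}. If $x\in X_{n-1}$, then $(x,1)$ has a Euclidean neighborhood contained in $Y_n$. On $|X|\times(0,1)$ the filtration is CS. On $|X|\times(1,2)$ it becomes CS after multiplication by a single $\R^k$, because $Z_\bd$ is compact and admissible. This proves the claim.

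Let $F$ be the closed discrete subset of the interior given by Theorem \ref{T: coarse}. It misses $|X|\times(0,1)$, so it is finite. Put $W^j=Y^j\cup F$ for $j\geq0$. The interior of $W$ is a recursive CS set, and its top strata are dense. The filtered collar $X\times[0,1)$ is unchanged. So $W$ is a $\bd$-stratified pseudomanifold with $\bd W=X$.

Finally, $F$ is empty unless $n\geq4$, and $W_{n-1}\subset Z_{n-1}\cup(X_{n-2}\times[0,1])$. The latter set is empty in the classical case.
\end{proof}

Applying the theorem first with empty boundary, we see that every compact $\bd$-pseudomanifold has a stratification. Applying it to a cylinder gives the following.

\begin{corollary}\label{C: cylinder}
Any two stratifications $X_0,X_1$ of a closed pseudomanifold $|X|$ are the ends of a stratification of $|X|\times I$. This stratification can be chosen classical if $X_0$ and $X_1$ are classical.
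\end{corollary}

\section{Bordism groups and bordism functors}\label{S: groups}

In this section all pseudomanifolds and stratifications are compact, classical, and oriented. The unoriented statements follow by omitting orientations. The definitions are those of \cite[Sections 5.1 and 6.4]{F}, which build on \cite{Ak}, with homeomorphisms in place of PL homeomorphisms.

\begin{definition}
A class $\mc C$ of $\bd$-stratified pseudomanifolds is \emph{intrinsic} if membership of $X$ depends only on the oriented homeomorphism type of $(|X|,|\bd X|)$. We then write $|\mc C|$ for the class of underlying $\bd$-pseudomanifolds.

An intrinsic class is an \emph{IWS class} if it contains the empty space in each dimension and is closed under reversing orientations, taking boundaries, multiplying members without boundary by $I$, and composing bordisms. It is an \emph{intrinsic bordism functor class} if it is also closed under multiplying arbitrary members by $I$ and under gluing two members along codimension zero pieces of their boundaries. In such a gluing, the pieces and their complementary pieces are required to lie in $\mc C$.
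\end{definition}

For an IWS class, $\Omega_n^{\mc C}$ is the group of bordism classes of $n$-dimensional members without boundary, with bordisms taken in $\mc C$. For a bordism functor class, $\Omega_n^{\mc C}(T,T_0)$ consists of bordism classes of maps $f:(X,\bd X)\to(T,T_0)$ with $X\in\mc C$ of dimension $n$. A bordism from $(X,f)$ to $(X',f')$ consists of $W,V\in\mc C$ such that
$$\bd W=X\cup V\cup-X',\qquad X\cap X'=\emptyset,\qquad V\cap(X\cup X')=\bd V=-\bd X\amalg\bd X',$$
together with a map $(W,V)\to(T,T_0)$ extending $f$ and $f'$. As usual, cylinders and gluing make bordism an equivalence relation. The same definitions in $|\mc C|$ give $\Omega_n^{|\mc C|}$ and $\Omega_n^{|\mc C|}(T,T_0)$.

\begin{theorem}\label{T: groups}
If $\mc C$ is an IWS class of topological pseudomanifolds, then $\mf s:\Omega_n^{\mc C}\to\Omega_n^{|\mc C|}$ is an isomorphism. If $\mc C$ is an intrinsic bordism functor class, then
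$$\mf s:\Omega_n^{\mc C}(T,T_0)\to\Omega_n^{|\mc C|}(T,T_0)$$
is a natural isomorphism that commutes with boundary maps.
\end{theorem}

\begin{proof}
Let $X,X'\in\mc C$, and let $(|W|,|V|)$ be a bordism in $|\mc C|$ between $|X|$ and $|X'|$. In the absolute case, $|V|$ is empty. By Theorem \ref{T: extend}, the stratification $-\bd X\amalg\bd X'$ of $|\bd V|$ extends to a classical stratification $V$. Gluing along filtered collars makes $X\cup V\cup-X'$ a classical stratification of $|\bd W|$. A second application of Theorem \ref{T: extend} extends it to a classical stratification $W$. Since $\mc C$ is intrinsic, $V,W\in\mc C$. No space, orientation, or map to $T$ has changed.

Thus two cycles are bordant in $\mc C$ if and only if their underlying cycles are bordant in $|\mc C|$. Every cycle in $|\mc C|$ underlies one in $\mc C$. It follows that unstratified bordism is an equivalence relation and that $\mf s$ is bijective. Forgetting stratifications commutes with disjoint unions, composition of maps, and restriction to boundaries.
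\end{proof}

\begin{remark}
This deduction uses only the extension of stratifications from boundaries. With the PL extension result of \cite[Section 4]{F} in place of Theorem \ref{T: extend}, it also gives the comparison for all intrinsic PL bordism functor classes.
\end{remark}

\subsection{Examples}

Consider a property of points of pseudomanifolds that depends only on the homeomorphism type of the germ, and that holds at $(x,0)\in|X|\times\R$ if and only if it holds at $x$. The $\bd$-stratified pseudomanifolds having this property at all interior points form an intrinsic bordism functor class. Indeed, up to Euclidean factors, boundaries, cylinders, and gluings introduce no new interior germs.

\paragraph{Witt spaces and IP spaces.}
Take lower middle perversity intersection homology with coefficients in a Dedekind domain $R$. The $R$-Witt condition is that $I^{\bar m}H_k(L)=0$ for links of dimension $2k$. The $R$-IP condition asks in addition that $I^{\bar m}H_k(L)$ be torsion-free for links of dimension $2k+1$. We check that both are properties of the kind just described.

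Let $\mc H_*(x)$ be the intersection homology of a distinguished neighborhood of an interior point $x$. It depends only on the germ at $x$ and is unchanged by products with $\R$ \cite{Ki,Fb}. Suppose $x$ has a link $L$ of dimension $e\geq1$. By the cone formula, $\mc H_i(x)$ vanishes for $i>\lfloor e/2\rfloor$ and equals $I^{\bar m}H_i(L)$ for $i=\lfloor e/2\rfloor$. So the condition on $L$ is a condition $(*_e)$ on $\mc H_{\lfloor e/2\rfloor}(x)$. At points of top strata, $\mc H_*(x)$ is $R$ in degree $0$, and we let $(*_{-1})$ be vacuous.

Put $e(x)=n-\delta(x)-1$. By Lemma \ref{L: stable}, in any stratification the link of $x$ has dimension at least $e(x)$, and $x$ is stably equivalent to a point whose link has dimension exactly $e(x)$. The vanishing range at that point shows that $(*_{e(x)})$ implies $(*_e)$ for all $e\geq\max(e(x),1)$. Hence a stratification is Witt, or IP, if and only if the corresponding condition $(*_{e(x)})$ holds at every interior point. This is a property of the required kind.

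\begin{corollary}
Stratified and unstratified bordism agree, on all pairs of spaces, for topological $R$-Witt spaces and for topological $R$-IP spaces. This holds in both the oriented and the unoriented settings.
\end{corollary}

\section{Higher bordisms}\label{S: ads}

Quinn's bordism spectra are built from bordisms parametrized by simplices; see \cite{BLM} for PL pseudomanifolds. A \emph{$\Delta^k$-ad} of degree $e$ is a family of compact $\bd$-pseudomanifolds $|W_\sigma|\subset|W_{\Delta^k}|$ of dimensions $\dim\sigma+e$, indexed by the faces of $\Delta^k$, such that
$$|W_\sigma|\cap|W_\tau|=|W_{\sigma\cap\tau}|,\qquad|\bd W_\sigma|=\bigcup_{\tau\subsetneq\sigma}|W_\tau|,\qquad |W_\emptyset|=\emptyset.$$
A \emph{stratification} of the ad consists of stratifications $W_\sigma$ such that, for each facet $\tau$ of $\sigma$, the filtration of $W_\tau$ is induced from $\bd W_\sigma$.

\begin{theorem}\label{T: ads}
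Every compatible family of stratifications of the proper faces of a $\Delta^k$-ad extends to a stratification of the ad. The same holds with all spaces and stratifications classical.
\end{theorem}

\begin{proof}
The filtrations of the facets glue to a filtration of $|\bd W_{\Delta^k}|$. By Theorem \ref{T: extend}, it suffices to show that this is a stratified pseudomanifold.

Fix a proper face $\sigma$ and put $U=W_\sigma-\bd W_\sigma$. For $\tau\supset\sigma$, let $O_\tau$ be the closed orthant with one coordinate for each vertex of $\tau$ not in $\sigma$. By induction on the proper faces $\tau\supset\sigma$, we construct compatible filtered open embeddings $U\times O_\tau\to W_\tau$, starting with the inclusion of $U$. We require that the preimage of a face $W_{\tau'}$ of $W_\tau$ be $U\times O_{\tau'}$ if $\tau'\supset\sigma$, and be empty otherwise.

Given these embeddings for the proper faces of $\tau$, they glue to an open embedding $U\times\bd O_\tau\to\bd W_\tau$. A filtered collar of $\bd W_\tau$ extends it over $U\times\bd O_\tau\times[0,1)\cong U\times O_\tau$. This completes the induction. For $\tau=\Delta^k$, the gluing step alone shows that $U$ has a filtered neighborhood $U\times\R^{k-\dim\sigma-1}$ in $|\bd W_{\Delta^k}|$. As $\sigma$ varies, these neighborhoods cover $|\bd W_{\Delta^k}|$.
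\end{proof}

For a closed pseudomanifold $|X|$, let $\mc S(|X|)$ be the $\Delta$-set whose $k$-simplices are the stratifications of the ad $|X|\times\Delta^k$. By the theorem, every map $\bd\Delta^k\to\mc S(|X|)$ extends over $\Delta^k$. A horn can be filled by first filling its missing face. So $\mc S(|X|)$ is a nonempty Kan $\Delta$-set with trivial homotopy groups, and \cite{RS} gives the following.

\begin{corollary}\label{C: contractible}
The $\Delta$-set $\mc S(|X|)$ is contractible. If $|X|$ is classical, so is the $\Delta$-set of its classical stratifications.
\end{corollary}

Similarly, for an intrinsic class $\mc C$, the forgetful map from the $\Delta$-set of degree $e$ ads in $\mc C$ to that of degree $e$ ads in $|\mc C|$ has the right lifting property for every inclusion $\bd\Delta^k\subset\Delta^k$. It is therefore a homotopy equivalence whenever its target satisfies the Kan condition.

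\section{Questions}\label{S: Q}

The proof of Theorem \ref{T: extend} uses the collar to end the unwanted strata along a level. Suppose instead that a stratification is given on a neighborhood of an arbitrary closed subset $A$ of a pseudomanifold. When does it agree near $A$ with a global stratification? Our method gives no information unless a suitable level is available.

Second, one can ask for Theorem \ref{T: extend} for manifold homotopically stratified spaces, such as those used in \cite{Ra}. There is no recursive condition on links to verify in that setting. On the other hand, Lemma \ref{L: stable} uses local product structures along strata, and these would need a replacement.

\end{document}
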